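\documentclass[11pt]{IEEEtran}\onecolumn
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{model}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\train}{\mathrm{train}}
\newcommand{\dif}{\operatorname{dif}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ph}{\hat P}
\newcommand{\lh}{\hat\ell}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Correctness Proof for Online Matrix Completion and Online Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lois and Vaswani proved that the ReProCS algorithm tracks a slowly changing
subspace from vectors with missing or grossly corrupted entries. We give a short
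proof of their theorem for the same algorithms, with the same parameter values
and the same probability of success. The matrix that the algorithm diagonalizes
is compared with its conditional mean by one application of a scalar
concentration inequality. The rest of the proof is deterministic: a single
perturbation lemma detects each subspace change, finds its dimension, and
multiplies the bound on the subspace error by $2/3$. The argument needs no
matrix concentration inequality, restricted isometry theorem or estimate for
block-banded matrices.
\end{abstract}

\section{Introduction}

Robust principal component analysis (RPCA) asks for a low-rank matrix whose
entries have been corrupted on a sparse, unknown set \cite{clmw}. In matrix
completion (MC) the affected set is known. In the online form of either problem
the columns arrive one at a time, each must be repaired on arrival, and the
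subspace that contains them may change. The standard example is a video in which
moving objects hide parts of a slowly varying background.

Lois and Vaswani \cite{lv} gave one of the first guarantees for these online
problems that assumes nothing about the algorithm's intermediate estimates. The
purpose of this paper is to give a short, self-contained proof of that guarantee.

\subsection{Problem Definition}

The true data are vectors $\ell_1,\ell_2,\ldots\in\mathbb R^n$, called frames.
The frames with $t\le t_\train$ are observed exactly. For $t>t_\train$ we observe
\begin{align}
m_t&=\ell_t-I_{\T_t}I_{\T_t}'\ell_t &&\text{(online MC)},\label{mc}\\
m_t&=\ell_t+x_t &&\text{(online RPCA)}.\label{rpca}
\end{align}
In \eqref{mc}, $\T_t$ is the known set of missing entries. In \eqref{rpca}, it is
the unknown support of the outlier vector $x_t$. At time $t$ the algorithm outputs
an estimate $\lh_t$ of $\ell_t$ and a basis $\Ph_t$ for its estimate of the
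current subspace. If the stream is finite, all hypotheses and conclusions refer
only to times up to its end.

\subsection{Related Work}

Qiu, Vaswani, Lois and Hogben \cite{qvlh} analyzed Recursive Projected Compressive
Sensing (ReProCS) under an assumption on its intermediate estimates. The paper
\cite{lv} removed that assumption and added automatic detection of changes.
Zhan, Lois and Vaswani \cite{zlv} extended the result to autoregressive data.

The shortest earlier analyses of ReProCS-type algorithms that we know are those of
Narayanamurthy and Vaswani \cite{nv1,nv2,nv3}. They rest on guarantees for PCA in
data-dependent noise \cite{vg,vn}, and they replace the support models of
\cite{lv} by a bound on the fraction of outliers in each row. Missing data are
treated in \cite{ndv,nvr}. These works study modified algorithms under different
data models. Section~\ref{disc} compares the proofs.

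\subsection{Contributions}

We prove Theorem~2.5, Corollary~2.6 and Theorem~2.7 of \cite{lv}, with slightly
weaker hypotheses and slightly smaller error bounds. The proof consists of three
lemmas and an induction. The only results quoted are Weyl's inequality and
McDiarmid's inequality. The main simplification is to take the conditional
expectation of the whole update matrix \emph{before} separating signal from
error, so that the individual error terms need no probability estimates.

Several ingredients are borrowed. The algorithms, the least-squares error formula,
the division of time into phases, and the use of denseness to start the iteration
come from \cite{qvlh,lv}. The row-fraction condition, used together with the
Cauchy--Schwarz inequality, comes from \cite{vn,nv1,nv3}. Applying McDiarmid's
inequality to a covariance matrix in Frobenius norm is standard in kernel PCA
\cite{zb}. The eigenvector identity in Lemma~\ref{window} is the one behind the
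$\sin\theta$ theorem \cite{dk}, and the $\ell_1$ cone inequality in
Lemma~\ref{frame} is standard in compressed sensing \cite{crt}.

\subsection{Notation}

A prime denotes transpose and $\dagger$ the pseudoinverse. The symbol $\|\cdot\|$
is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. The
matrix $I_\T$ consists of the columns of the identity indexed by $\T$, and
$h_\T=I_\T'h$. Time intervals contain only integers. For the algorithm parameter
$\alpha$, the $u$-th \emph{window} is $\J_u=[(u-1)\alpha+1,u\alpha]$.

A \emph{basis matrix} has orthonormal columns. For two basis matrices let
$\dif(A,B)=\|(I-AA')B\|$. If they have the same number of columns, then
\begin{equation}\label{sym}
\dif(A,B)=\sqrt{1-\sigma_{\min}(A'B)^2}=\dif(B,A).
\end{equation}
Weyl's inequality says that the $i$-th largest eigenvalues of symmetric matrices
$M$ and $M+H$ differ by at most $\|H\|$.

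\subsection{Organization}

Section~\ref{main} states the results and Section~\ref{disc} discusses them.
Section~\ref{algs} describes the algorithms and the idea of the proof.
Section~\ref{supp} checks that the support models of \cite{lv} are covered.
Section~\ref{pf} derives the theorems from three lemmas, which are proved in
Section~\ref{lems}. Extensions and conclusions follow.

\section{Assumptions and Main Results}\label{main}

The algorithms take as input a basis matrix $\Ph_\train$ and a number $\lambda>0$,
both computed from the training frames. In \cite{lv}, $\lambda$ is the least
nonzero eigenvalue of their sample second-moment matrix, written there as
$\hat\lambda^-_\train$, and $\Ph_\train$ spans the range of that matrix. We
condition on the training frames throughout, so both inputs are constants.

\subsection{Model on $\ell_t$}

\begin{model}\label{lmodel}
There are times $1=t_0\le t_\train<t_1<\dots<t_J<t_{J+1}=\infty$, with $J\ge1$,
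and basis matrices $P_{(0)}$ and $P_{(j)}=[P_{(j-1)}\ N_j]$. Here $P_{(j)}$ has
$r_j$ columns and $N_j$ has $r_{j,\new}\ge1$ columns. For $t\in[t_j,t_{j+1})$ we
have $\ell_t=P_ta_t$ with $P_t=P_{(j)}$. The following hold.
\begin{enumerate}
\item The $a_t$ are independent and $\|a_t\|_\infty\le\gamma$. The matrix
$\Lambda_t=\E[a_ta_t']$ is diagonal, with entries at most $\lambda^+$.
\item For $j\ge1$ and $t\in[t_j,t_{j+1})$, write
$\ell_t=P_{(j-1)}a_{t,*}+N_ja_{t,\new}$ and
$\Lambda_{t,\new}=\E[a_{t,\new}a_{t,\new}']$. There is a $d\ge(K+2)\alpha$ such
that, for all $j\ge1$, we have $t_{j+1}\ge t_j+d$ and
\[
\|a_{t,\new}\|_\infty\le\gamma_\new\le\gamma,\qquad
\lambda I\preceq\Lambda_{t,\new}\preceq3\lambda I
\qquad\text{for }t\in[t_j,t_j+d).
\]
\end{enumerate}
\end{model}

Model~2.2 of \cite{lv} is a special case. There the diagonal entries of
$\Lambda_{t,\new}$ are $q_iv_i^{t-t_j}\lambda$, with $q_i\ge1$, $v_i>1$ and
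$q_iv_i^d\le3$. We put
\[
r_\new=\max_j r_{j,\new},\qquad r=r_0+Jr_\new .
\]

\subsection{Model on $\T_t$}

\begin{model}\label{tmodel}
The sets $\T_t$ are nonrandom and have at most $s$ elements, where $s\ge1$. Within
any window, each index belongs to at most $0.02\alpha$ of them.
\end{model}

Sets that are random but independent of the $\ell_t$ are handled by conditioning.
Both support models allowed in \cite{lv} imply Model~\ref{tmodel}; see
Lemma~\ref{count}.

\subsection{Denseness}

Let $\mu$ be such that each row of $P_{(0)}$ has squared norm at most $\mu r_0/n$,
and each row of $N_j$ has squared norm at most $\mu r_{j,\new}/n$. We assume
\begin{equation}\label{dense}
2s\mu r\le0.09n,\qquad 2s\mu r_\new\le0.0004n .
\end{equation}
The rows of $P_{(j)}$ then have norm at most $0.3/\sqrt s$, and those of $N_j$ have
norm at most $0.02/\sqrt s$. Hence, for all $h\in\mathbb R^n$ and $|\T|\le s$,
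\begin{equation}\label{dense2}
\|P_{(j)}'h\|\le0.3\,\|h\|_1/\sqrt s,\qquad \|I_\T'N_j\|\le0.02 .
\end{equation}

\subsection{Main Result for Online Matrix Completion}

Write $\SE_t=\dif(\Ph_t,P_t)$ for the subspace error.

\begin{theorem}\label{thmmc}
Run Algorithm~\ref{alg1} on the observations \eqref{mc}. Choose
\begin{equation}\label{zeta}
0<\zeta\le\min\Big\{\frac{10^{-4}}{r^2},\ \frac{0.03\lambda}{r^2\lambda^+},\
\frac1{r^3\gamma^2},\ \frac{\lambda}{r^3\gamma^2}\Big\},
\qquad\text{and put}\quad \nu=\sqrt\zeta+\sqrt{r_\new}\,\gamma_\new .
\end{equation}
Assume the following.
\begin{enumerate}
\item $\Ph_\train$ has $r_0$ columns and $\dif(\Ph_\train,P_{(0)})\le r_0\zeta$.
\item The parameters are $K=\lceil\log(0.16r_\new\zeta)/\log0.83\rceil$ and an
integer
\begin{equation}\label{alpha}
\alpha\ge32\cdot100^2\,\frac{\max\{16,\,1.2\nu^4\}}{(r_\new\zeta\lambda)^2}\,L,
\qquad L=\log(6(K+1)J)+11\log n .
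\end{equation}
\item Models \ref{lmodel} and \ref{tmodel} and the bounds \eqref{dense} hold.
\end{enumerate}
Then, with probability at least $1-n^{-10}$, all of the following hold.
\begin{enumerate}
\item[(a)] Exactly $J$ changes are declared, at times
$\hat t_j\in[t_j,t_j+2\alpha)$. Each of the $K$ updates following $\hat t_j$
returns $r_{j,\new}$ columns. The last of them occurs at
$\tau_j:=\hat t_j+K\alpha<t_j+d$.
\item[(b)] $\|\lh_t-\ell_t\|\le1.2\nu$ for all $t$.
\item[(c)] For $1\le k\le K$ and $t\in[\hat t_j+(k-1)\alpha,\hat t_j+k\alpha)$,
\[
\|\lh_t-\ell_t\|\le1.2\big(\sqrt\zeta+(2/3)^{k-1}\sqrt{r_\new}\gamma_\new\big),
\qquad \SE_t\le10^{-2}\sqrt\zeta+(2/3)^{k-1}.
\]
\item[(d)] For $0\le j\le J$ and $t\in[\tau_j,t_{j+1})$, where $\tau_0:=t_\train$,
\[
\|\lh_t-\ell_t\|\le1.2\sqrt\zeta,\qquad \SE_t\le10^{-2}\sqrt\zeta .
\]
\end{enumerate}
\end{theorem}

This contains Theorem~2.5 and Corollary~2.6 of \cite{lv}. Those statements have
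$0.83$ in place of $2/3$, have $1.84\sqrt\zeta$ in place of $\sqrt\zeta$ in the
first bound of (c), and have $2.4\sqrt\zeta$ in the first bound of (d). The column
count in assumption 1) is automatic for the $\Ph_\train$ of \cite{lv}: its range
lies in that of $P_{(0)}$, and $\dif(\Ph_\train,P_{(0)})<1$.

\subsection{Main Result for Online Robust PCA}

\begin{theorem}\label{thmrpca}
Run Algorithm~\ref{alg2} on the observations \eqref{rpca}, under the assumptions
of Theorem~\ref{thmmc}, with
\[
\xi=\sqrt{r_\new}\gamma_\new+(\sqrt r+\sqrt{r_\new})\sqrt\zeta,\qquad\omega=7\xi .
\]
Suppose that every nonzero entry of every $x_t$ exceeds $14\xi$ in magnitude.
Then, with probability at least $1-n^{-10}$, conclusions (a)--(d) hold, and
$\hat\T_t=\T_t$ and $\|\hat x_t-x_t\|=\|\lh_t-\ell_t\|$ for all $t>t_\train$.
\end{theorem}

This contains Theorem~2.7 of \cite{lv}. The nonzero values of the $x_t$ may depend
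on the entire data sequence.

\section{Discussion}\label{disc}

\subsection{Comparison with the original proof}

The proof in \cite{lv} splits the update matrix into signal and perturbation
blocks and controls them by six applications of the matrix Hoeffding inequality.
The resulting bounds enter the $\sin\theta$ theorem and give a rational recursion,
whose decay is a separate lemma. The proof also uses a norm bound for block-banded
matrices, perturbation bounds for restricted isometry constants, the recovery
theorem of \cite{candes}, and a nested family of conditioning events.

Here one scalar tail bound replaces the six matrix bounds, and the recursion is
multiplication by $2/3$. The support models enter only through a count. Sparse
recovery is proved directly from \eqref{dense2}, and a union bound over a fixed
list of windows replaces the nested events.

\subsection{Comparison with later analyses}

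The count already replaces the block-banded estimate in \cite{nv1,nv2,nv3}. Those
analyses keep the rest of the scheme: a restricted isometry argument for sparse
recovery, and a PCA guarantee proved by the $\sin\theta$ theorem and concentration
of the individual terms. The present proof removes these steps as well.

Term-by-term estimates do have a benefit. For the modified algorithms they allow
windows of length $O(r\log n)$ when the condition number is bounded. Our argument
uses the factor $\zeta^{-2}$ in \eqref{alpha}, which is part of the theorem of
\cite{lv}, and it does not give those shorter windows.

\section{The Algorithms and Why They Work}\label{algs}

\subsection{ReProCS for Online MC and Online RPCA}

Algorithms \ref{alg1} and \ref{alg2} are those of \cite{lv}. Their estimate is a
pair $(\Ph_*,\Ph_\new)$, for the directions already learned and for those being
learned. We always write
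\[
\Ph=[\Ph_*\ \Ph_\new],\qquad \Phi=I-\Ph\Ph',\qquad \Psi=I-\Ph_*\Ph_*' .
\]
The pair changes only at the end of a window, so $\Phi$ and $\Psi$ are constant
on each window. The columns of $\Ph_\new$ lie in the range of $\Psi$. Hence $\Ph$
is a basis matrix and $\Phi=\Phi\Psi$.

\begin{algorithm}[ht]
\caption{ReProCS for online MC \cite{lv}}\label{alg1}
Start in the \emph{detection} phase, with $\Ph_*=\Ph_\train$ and $\Ph_\new$ empty.
For $t\le t_\train$ put $\lh_t=\ell_t$ and $\Ph_t=\Ph_\train$. For each
$t>t_\train$:
\begin{enumerate}
\item Compute $\hat x_t=I_{\T_t}(\Phi I_{\T_t})^\dagger\Phi m_t$ and
$\lh_t=m_t-\hat x_t$.
\item If $t=u\alpha$ for an integer $u$, form
$M_u=\frac1\alpha\sum_{i\in\J_u}\Psi\lh_i\lh_i'\Psi$ and act according to the
current phase.
\begin{itemize}
\item \emph{Detection.} If $\lambda_{\max}(M_u)\ge\lambda/2$, declare a change at
time $t$. The next $K$ windows form an update phase.
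\item \emph{Update.} Replace $\Ph_\new$ by an orthonormal set of eigenvectors of
$M_u$ for all eigenvalues above $\lambda/2$. If this is the $K$-th update of the
phase, append $\Ph_\new$ to $\Ph_*$, empty $\Ph_\new$, and return to detection.
\end{itemize}
\item Output $\lh_t$ and $\Ph_t=[\Ph_*\ \Ph_\new]$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{ReProCS for online RPCA \cite{lv}}\label{alg2}
At time $t$, let $\tilde x_t$ minimize $\|x\|_1$ subject to
$\|\Phi(m_t-x)\|\le\xi$, and put $\hat\T_t=\{i:|(\tilde x_t)_i|>\omega\}$. Then
carry out steps 1)--3) of Algorithm~\ref{alg1} with $\hat\T_t$ in place of $\T_t$.
\end{algorithm}

\subsection{Key Insight for the Proof}

Given the past, the vectors $\Psi\lh_t$ in a window are independent. They have
norm $O(\nu)$, because $\Psi$ nearly annihilates the old directions. The window
length \eqref{alpha} is therefore enough to estimate their \emph{entire}
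second-moment matrix to within $0.02r_\new\zeta\lambda$, which is already below
the final accuracy required.

It remains to study the conditional mean of $M_u$. In this mean the old and new
coefficients decouple exactly, so the error in the old subspace appears only
squared. The error caused by the new directions is supported on the sets $\T_t$.
Since no index lies in many of these sets, averaging makes that error contract.

\section{The Support Models of Lois and Vaswani}\label{supp}

The theorems of \cite{lv} assume $|\T_t|\le s$ and one of the following two
conditions, for some positive integer $\rho$.

\emph{General model} \cite[Model~5.1]{lv}. Each window has a partition into
intervals $\mathcal I_1,\mathcal I_2,\dots$ of length at most $0.01\alpha/\rho^2$,
and pairwise disjoint index sets $S_1,S_2,\dots$, such that
$\T_t\subseteq S_i\cup\dots\cup S_{i+\rho-1}$ for $t\in\mathcal I_i$.

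\emph{Moving-object model} \cite[Model~2.3]{lv}. The support takes successive
values $\T^{[1]},\T^{[2]},\dots$, each for fewer than $\beta$ frames, where
$\rho^2\beta\le0.01\alpha$. Also $\T^{[k]}\cap\T^{[k+\rho]}=\emptyset$, and
$\T^{[k]}\setminus\T^{[k+1]}$ is disjoint from $\T^{[i]}\setminus\T^{[i+1]}$ when
$k<i\le k+\alpha$. (We omit a cardinality condition that is not needed.)

\begin{lem}\label{count}
Each of these conditions implies Model~\ref{tmodel}.
\end{lem}

\begin{proof}
Fix a window and an index. In the general model the index lies in at most one
$S_i$. It can therefore be in $\T_t$ during at most $\rho$ of the intervals, which
is at most $0.01\alpha$ frames.

In the moving-object model the window meets at most $\alpha$ consecutive sets
$\T^{[k]}$. Along this list the index leaves the support at most once, so the sets
containing it form at most two runs. A run has at most $\rho$ sets. The index is
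thus present in at most $2\rho\beta\le0.02\alpha$ frames.
\end{proof}

\section{Proof of Theorems \ref{thmmc} and \ref{thmrpca}}\label{pf}

Unless stated otherwise, all estimates are those of Algorithm~\ref{alg1}. They are
functions of the frames received so far.

\subsection{Definitions}

For $0\le j\le J$ and $0\le k\le K$ put
\[
\varepsilon_j=(r_0+jr_\new)\zeta,\qquad
\eta_k=\max\{0.021\,(2/3)^k,\ r_\new\zeta\}.
\]
Since $\varepsilon_j\le r\zeta$, the bounds \eqref{zeta} give
\begin{equation}\label{small}
\varepsilon_j\le10^{-2}\sqrt\zeta\le10^{-4},\qquad
\varepsilon_j^2\lambda^+\le0.03\zeta\lambda,\qquad
\varepsilon_j^2\,r\gamma^2\le\zeta\min\{1,\lambda\}.
\end{equation}
In particular $\eta_k\le\eta_0=0.021$. Also
$0.021(2/3)^{K-1}\le0.83^K\le r_\new\zeta$, so $\eta_{K-1}=\eta_K=r_\new\zeta$.

\begin{definition}
Let $1\le j\le J+1$. The pair $(\Ph_*,\Ph_\new)$ is \emph{$(j,k)$-accurate} if
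$\Ph_*$ has $r_{j-1}$ columns, $\dif(\Ph_*,P_{(j-1)})\le\varepsilon_{j-1}$, and
one of the following holds:
\begin{itemize}
\item $k=0$ and $\Ph_\new$ is empty;
\item $1\le k\le K$, $j\le J$, $\Ph_\new$ has $r_{j,\new}$ columns, and
$\dif(\Ph,N_j)\le\eta_k$.
\end{itemize}
\end{definition}

In the second case $\Ph$ has $r_j$ columns and
\begin{equation}\label{se}
\dif(\Ph,P_{(j)})\le\|\Phi P_{(j-1)}\|+\|\Phi N_j\|\le\varepsilon_{j-1}+\eta_k .
\end{equation}

\subsection{Three Main Lemmas}

\begin{lem}[One frame]\label{frame}
Suppose that frame $t$ is processed with a $(j,k)$-accurate pair, and that either
\[
\text{(A) } j\le J \text{ and } t\in[t_j,t_j+d),\qquad\text{or}\qquad
\text{(B) } k=0\text{ and }t\in[t_{j-1},t_j).
\]
Write $\T=\T_t$.
\begin{enumerate}
\item The matrix $Q_t=(I_\T'\Phi I_\T)^{-1}$ exists, $\|Q_t\|\le1.12$, and
\begin{equation}\label{err}
\lh_t=\ell_t-I_\T Q_tI_\T'\Phi\ell_t .
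\end{equation}
\item In case (A), $\|I_\T'\Phi N_j\|\le\eta_k$, $\|\Psi\lh_t\|^2\le4.5\nu^2$, and
\begin{equation}\label{errA}
\|\lh_t-\ell_t\|\le
1.12\big(\varepsilon_{j-1}\sqrt r\gamma+\eta_k\sqrt{r_\new}\gamma_\new\big).
\end{equation}
\item In case (B), $\|\Psi\lh_t\|^2\le4.5\zeta\lambda$ and
$\|\lh_t-\ell_t\|\le1.12\sqrt\zeta$.
\item In the setting of Theorem~\ref{thmrpca}, if Algorithm~\ref{alg2} holds the
same pair, then it finds $\hat\T_t=\T_t$ and returns the same $\lh_t$.
\end{enumerate}
\end{lem}

The next two lemmas concern a window $\J_u\subseteq[t_j,t_j+d)$ that begins with a
$(j,k)$-accurate pair, where $1\le j\le J$ and $k<K$. Let $\bar M_u$ be the
conditional expectation of $M_u$ given the frames before the window.

\begin{lem}[Concentration]\label{conc}
Given those frames, with probability at least $1-e^{-L}$,
\begin{equation}\label{good}
\|M_u-\bar M_u\|\le0.02\,r_\new\zeta\lambda .
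\end{equation}
\end{lem}

\begin{lem}[One window]\label{window}
If \eqref{good} holds, then $M_u$ has exactly $r_{j,\new}$ eigenvalues above
$\lambda/2$. If $U$ is a basis matrix of corresponding eigenvectors, then
$(\Ph_*,U)$ is $(j,k+1)$-accurate.
\end{lem}

\subsection{Proof of Theorem \ref{thmmc}}

\emph{The good event.} For $1\le j\le J$ let $u_j=\lceil t_j/\alpha\rceil$, and
consider the $K+1$ windows $\J_u$ with $u_j<u\le u_j+K+1$. They lie in
$[t_j,t_j+d)$, because $(u_j+K+1)\alpha<t_j+(K+2)\alpha$. Call such a window
\emph{bad} if it begins with a pair that is $(j,k)$-accurate for some $k<K$ and
\eqref{good} fails. By Lemma~\ref{conc}, the probability that some window is bad
is at most $(K+1)Je^{-L}\le n^{-10}$. Assume from now on that none is bad.

\emph{The induction.} We claim that for $j=1,\dots,J+1$, at the end of time
$\tau_{j-1}\in[t_{j-1},t_j)$, the algorithm has declared $j-1$ changes, is in the
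detection phase, and holds a $(j,0)$-accurate pair. For $j=1$ this is assumption
1). Suppose that it holds for $j$.

Consider a test at a time in $(\tau_{j-1},t_j)$. As long as no further change has
been declared, every frame in its window satisfies
$\|\Psi\lh_t\|^2\le4.5\zeta\lambda$. This follows from Lemma~\ref{frame} in case
(B), or directly from \eqref{small} for a training frame when $j=1$. Hence
$\|M_u\|\le4.5\zeta\lambda<\lambda/2$, and no change is declared before $t_j$. For
$j=J+1$ this shows that no change is declared after $\tau_J$.

Now let $j\le J$. The first test at or after $t_j$ is at time $u_j\alpha$. If it
declares no change, then the next window begins with the same $(j,0)$-accurate
pair, and by Lemma~\ref{window} a change is declared at its end. Thus
$\hat t_j\in\{u_j\alpha,(u_j+1)\alpha\}$.

In either case the $K$ update windows are among the windows considered above.
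Applying Lemma~\ref{window} to them in turn shows that the $k$-th update produces
a $(j,k)$-accurate pair. The last update occurs at $\tau_j<t_j+d\le t_{j+1}$, and
\eqref{se} then gives
\[
\dif(\Ph,P_{(j)})\le\varepsilon_{j-1}+\eta_K=\varepsilon_j .
\]
Appending $\Ph_\new$ to $\Ph_*$ therefore gives a $(j+1,0)$-accurate pair. This
completes the induction and proves (a).

\emph{The error bounds.} For $t\in[\tau_j,t_{j+1})$ we have
$\SE_t\le\varepsilon_j\le10^{-2}\sqrt\zeta$. The frames in $(\tau_j,t_{j+1})$ fall
under case (B), so their error is at most $1.12\sqrt\zeta$.

A frame in $[t_j,\tau_j]$ falls under case (A), with a $(j,i)$-accurate pair for
some $i<K$. We have $\eta_i\le r_\new\zeta+0.021(2/3)^i$ and
$\varepsilon_{j-1}+r_\new\zeta=\varepsilon_j$. So \eqref{errA} and \eqref{small}
give
\begin{equation}\label{final}
\|\lh_t-\ell_t\|\le1.12\big(\sqrt\zeta+0.021(2/3)^i\sqrt{r_\new}\gamma_\new\big).
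\end{equation}
At $t=\tau_j$ we have $i=K-1$ and $\eta_i=r_\new\zeta$, so the second term can be
dropped. This proves (b) and (d).

Finally let $t\in[\hat t_j+(k-1)\alpha,\hat t_j+k\alpha)$. Then $i\ge k-2$, and
\eqref{final} gives the first bound in (c). The second is trivial for $k=1$. For
$k\ge2$, $\Ph_t$ comes from a $(j,k-1)$-accurate pair, so \eqref{se} gives
$\SE_t\le\varepsilon_j+(2/3)^{k-1}$. This proves (c). \hfill$\square$

\subsection{Proof of Theorem \ref{thmrpca}}

For comparison, run Algorithm~\ref{alg1} on the same $\ell_t$ with the entries in
$\T_t$ erased, and work on the good event for that run. We have just shown that
Lemma~\ref{frame} applies to each of its frames. By part 4) and induction on $t$,
Algorithm~\ref{alg2} finds every support and produces the same estimates and
declarations. Conclusions (a)--(d) therefore carry over. Since
$\lh_t+\hat x_t=\ell_t+x_t$, the two errors have equal norm. \hfill$\square$

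\section{Proofs of the Three Lemmas}\label{lems}

\subsection{Proof of Lemma \ref{frame}}

Let $P=P_{(j-1)}$ if $k=0$, and $P=P_{(j)}$ otherwise. Then $\Ph$ and $P$ have the
same number of columns, and $\dif(\Ph,P)\le0.022$ by accuracy and \eqref{se}. By
\eqref{sym} and \eqref{dense2}, every $h$ satisfies
\begin{equation}\label{key}
\|\Ph'h\|\le\|P'h\|+\|\Ph'(I-PP')h\|\le0.3\,\|h\|_1/\sqrt s+0.022\,\|h\| .
\end{equation}

1) If $h$ is supported in $\T$, then $\|\Ph'h\|\le0.322\|h\|$. Thus
$h'\Phi h\ge(1-0.322^2)\|h\|^2\ge\|h\|^2/1.12$, which gives the bound on $Q_t$.
In both problems $m_t=\ell_t+x$ with $x$ supported in $\T$. Since
$(\Phi I_\T)^\dagger=Q_tI_\T'\Phi$, least squares on $\T$ returns
$x+I_\T Q_tI_\T'\Phi\ell_t$. This proves \eqref{err}, whatever the value of $x$.

2) If $k\ge1$, then $\|I_\T'\Phi N_j\|\le\|\Phi N_j\|\le\eta_k$. For any $k$, the
orthogonality of $N_j$ to $P_{(j-1)}$ and \eqref{sym} give
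\begin{equation}\label{cross}
\|\Ph_*'N_j\|\le\dif(P_{(j-1)},\Ph_*)\le10^{-4}.
\end{equation}
So for $k=0$ we get $\|I_\T'\Phi N_j\|\le\|I_\T'N_j\|+10^{-4}\le\eta_0$. Next,
\[
\|\Phi P_{(j-1)}\|\le\|\Psi P_{(j-1)}\|\le\varepsilon_{j-1},\qquad
\|a_{t,*}\|\le\sqrt r\gamma,\qquad \|a_{t,\new}\|\le\sqrt{r_\new}\gamma_\new .
\]
Substituting in \eqref{err} gives \eqref{errA}. The same bounds and \eqref{small}
give $\|\Phi\ell_t\|\le\|\Psi\ell_t\|\le\nu$. By \eqref{err},
$\|\Psi\lh_t\|\le2.12\|\Psi\ell_t\|$, and $2.12^2<4.5$.

3) Here $\ell_t=P_{(j-1)}a_t$, so
$\|\Psi\ell_t\|^2\le\varepsilon_{j-1}^2r\gamma^2\le\zeta\min\{1,\lambda\}$. Both
claims follow from \eqref{err} in the same way.

4) In both cases $\|\Phi\ell_t\|\le\nu\le\xi$, so $x_t$ is feasible for the
$\ell_1$ program. Put $h=\tilde x_t-x_t$. Feasibility of both points gives
$\|\Phi h\|\le2\xi$. Minimality gives $\|h_{\T^c}\|_1\le\|h_\T\|_1$, and hence
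$\|h\|_1\le2\sqrt s\|h\|$. By \eqref{key},
\[
\|h\|\le\|\Phi h\|+\|\Ph'h\|\le2\xi+0.622\|h\|,\qquad\text{so}\quad\|h\|<6\xi .
\]
The entries of $\tilde x_t$ therefore have magnitude above $8\xi$ on $\T$ and
below $6\xi$ elsewhere. Thresholding at $7\xi$ finds $\T$, and $\lh_t$ is given by
\eqref{err}. \hfill$\square$

\subsection{Proof of Lemma \ref{conc}}

McDiarmid's inequality \cite{mcd} states the following. If $F$ is a function of
$\alpha$ independent random variables, and changing any one of them changes $F$ by
at most $c$, then $\Pr(F>\E F+y)\le\exp(-2y^2/(\alpha c^2))$ for $y>0$.

Condition on the frames before the window. By Lemma~\ref{frame}, the vectors
$z_t=\Psi\lh_t$, $t\in\J_u$, are fixed linear images of the $\ell_t$. They are thus
independent, and $\|z_tz_t'\|_F\le B:=4.5\nu^2$. Let $F=\|M_u-\bar M_u\|_F$. By
independence,
\[
\E F^2=\alpha^{-2}\sum_{t\in\J_u}\E\|z_tz_t'-\E z_tz_t'\|_F^2\le B^2/\alpha .
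\]
Changing one $z_t$ changes $F$ by at most $2B/\alpha$. Take
$y=B\sqrt{2L/\alpha}$ and note that $L\ge1$. With probability at least $1-e^{-L}$,
\[
F\le B\,\frac{1+\sqrt{2L}}{\sqrt\alpha}\le11.25\,\nu^2\sqrt{L/\alpha}
\le\frac{11.25}{\sqrt{384000}}\,r_\new\zeta\lambda\le0.02\,r_\new\zeta\lambda ,
\]
where the third inequality is \eqref{alpha}. The spectral norm is at most $F$.
\hfill$\square$

\subsection{Proof of Lemma \ref{window}}

Write $\eta=\eta_k$, so that $\zeta\le r_\new\zeta\le\eta\le0.021$. Let
$\av{Z_t}$ denote the average over $t\in\J_u$ of the conditional expectation of
$Z_t$, given the frames before the window. Put $D=\Psi N_j$ and
$\bar\Lambda=\av{a_{t,\new}a_{t,\new}'}$, so that
$\lambda I\preceq\bar\Lambda\preceq3\lambda I$.

\emph{Decomposition.} By \eqref{err}, $\Psi\lh_t=Da_{t,\new}-f_t+g_t$, where
\[
f_t=\Psi I_{\T_t}\big(Q_tI_{\T_t}'\Phi N_j\big)a_{t,\new},\qquad
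g_t=\Psi\big(I-I_{\T_t}Q_tI_{\T_t}'\Phi\big)P_{(j-1)}\,a_{t,*} .
\]
The coefficient matrices are fixed by the conditioning, and
$\E[a_{t,*}a_{t,\new}']=0$. So all cross terms involving $g_t$ vanish in
$\bar M_u$, and
\begin{equation}\label{dec}
M_u=D\bar\Lambda D'-DX'-XD'+Y,
\end{equation}
where
\[
X=\av{f_ta_{t,\new}'},\qquad Y=\av{f_tf_t'}+\av{g_tg_t'}+(M_u-\bar M_u).
\]

\emph{Bounds on $X$ and $Y$.} By Lemma~\ref{frame},
$\|Q_tI_{\T_t}'\Phi N_j\|\le1.12\eta$. The average of $I_{\T_t}I_{\T_t}'$ over the
window is a diagonal matrix with entries at most $0.02$, by Model~\ref{tmodel}.
Therefore
\[
\av{f_tf_t'}\preceq3\lambda(1.12\eta)^2\,\Psi\av{I_{\T_t}I_{\T_t}'}\Psi
\preceq0.076\,\eta^2\lambda I .
\]
For unit vectors $v,w$, the Cauchy--Schwarz inequality now gives
\[
(v'Xw)^2\le\av{(v'f_t)^2}\,\av{(w'a_{t,\new})^2}\le0.228\,\eta^2\lambda^2 .
\]
The matrix multiplying $a_{t,*}$ in $g_t$ has norm at most
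$2.12\varepsilon_{j-1}$. So \eqref{small} gives
$\|\av{g_tg_t'}\|\le4.5\varepsilon_{j-1}^2\lambda^+\le0.135\,\eta\lambda$.
Together with \eqref{good}, these bounds yield
\begin{equation}\label{XY}
\|X\|\le0.48\,\eta\lambda,\qquad
\|Y\|\le(0.076\eta+0.135+0.02)\,\eta\lambda\le0.16\,\eta\lambda .
\end{equation}

\emph{Eigenvalues.} By \eqref{cross}, $(1-10^{-8})I\preceq D'D\preceq I$. Hence
$D\bar\Lambda D'$ has rank $r_{j,\new}$, and its nonzero eigenvalues are at least
$(1-10^{-8})\lambda$. The other terms of \eqref{dec} have total norm at most
$1.12\eta\lambda<0.024\lambda$. By Weyl's inequality, $M_u$ has $r_{j,\new}$
eigenvalues above $0.97\lambda$, and all its other eigenvalues are below
$0.024\lambda$.

\emph{Eigenvectors.} Write $M_uU=U\hat\Lambda$, with
$\hat\Lambda\succeq0.97\lambda I$. Let $V$ be a basis matrix for the range of $D$,
and let $W=I-VV'$. Since $WD=0$, equation \eqref{dec} gives
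\[
WU=WM_uU\hat\Lambda^{-1}=W(Y-XD')U\hat\Lambda^{-1}.
\]
By \eqref{XY}, $\dif(V,U)=\|WU\|\le0.64\eta/0.97\le2\eta/3$.

Finally, the columns of $U$ lie in the range of $\Psi$, and $U$ and $V$ have the
same number of columns. Using $\|D\|\le1$ and \eqref{sym},
\[
\dif([\Ph_*\ U],N_j)=\|(I-UU')D\|\le\dif(U,V)=\dif(V,U)\le\tfrac23\eta_k\le\eta_{k+1}.
\]
So $(\Ph_*,U)$ is $(j,k+1)$-accurate. \hfill$\square$

\section{Extensions}

Lois and Vaswani point out that some of their hypotheses can be relaxed
\cite[Sec.~II-F]{lv}. The following relaxations also hold for the present proof.

\subsection{Weaker assumptions on the covariances}

The matrix $\Lambda_t$ need only be block diagonal with respect to
$(a_{t,*},a_{t,\new})$, with norm at most $\lambda^+$. The lower bound
$\lambda I\preceq\Lambda_{t,\new}$ is needed only for the window average
$\bar\Lambda$. No step of the proof changes.

\subsection{A weaker denseness assumption}

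Condition \eqref{dense} can be replaced by $\|I_\T'P_{(J)}\|\le0.3$ and
$\|I_\T'N_j\|\le0.02$ for all $|\T|\le2s$. The first bound in \eqref{dense2} was
used only in Lemma~\ref{frame}, for two kinds of vectors $h$. When $h$ is supported
in $\T=\T_t$ we need $\|P'h\|\le0.3\|h\|$, which is now immediate. When
$\|h_{\T^c}\|_1\le\|h_\T\|_1$ we need $\|P'h\|\le0.6\|h\|$.

For the latter, follow \cite{crt} and divide $\T^c$ into blocks $S_1,S_2,\dots$ of
size $s$ (the last possibly smaller), in decreasing order of $|h_i|$. Then
$\|h_{S_{i+1}}\|\le\|h_{S_i}\|_1/\sqrt s$, and so
$\sum_{i\ge2}\|h_{S_i}\|\le\|h_\T\|_1/\sqrt s\le\|h\|$. Consequently
\[
\|P'h\|\le0.3\Big(\|h_{\T\cup S_1}\|+\sum_{i\ge2}\|h_{S_i}\|\Big)\le0.6\|h\| .
\]

\section{Conclusions}

The correctness theorem of \cite{lv} needs only one probabilistic fact, namely
that the update matrix is close to its conditional mean on $(K+1)J$ fixed windows.
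Given that fact, the decomposition \eqref{dec} accounts for detection, rank
estimation and geometric convergence. The result for robust PCA follows because
the algorithm then makes exactly the same estimates as it would with known
supports.

\end{document}
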